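\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\De}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\DG}{\mathsf D}

\title{Wasserstein contraction of every order for kinetic Langevin dynamics and hypoelliptic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

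\begin{document}
\maketitle

\begin{abstract}
We prove that the kinetic Langevin dynamics with a Lipschitz, confining and possibly non-convex force contracts the distance $W_\infty$ exponentially fast, at every friction and every temperature, with a prefactor that grows polynomially in the starting points. If the Hessian of the potential lies between $m$ and $M$ at infinity and the friction exceeds $\sqrt M-\sqrt m$, the contraction is global and dimension-free in every $W_p$, $1\le p\le\infty$. This threshold is exact. The results hold for general chains of differential equations in which the noise may act on the first link only. For such chains, global contraction for one $p$ and one temperature is equivalent to global contraction for all of them, and holds exactly when the noiseless flow contracts large distances. We also obtain a Gaussian isoperimetric inequality for the steady state, in or out of equilibrium.
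\end{abstract}

\section{Introduction and statement of the main results}

This article determines when the semigroup $(P_t)_{t\ge0}$ of the kinetic Langevin equation
\begin{equation}\label{eq:kin}
\De Q_t=V_t\,\De t,\qquad \De V_t=F(Q_t)\,\De t-\gamma V_t\,\De t+\sigma\,\De B_t,
\end{equation}
or of a more general degenerate diffusion, satisfies
\begin{equation}\label{eq:contr}
W_p(\mu P_t,\nu P_t)\le Ce^{-\lambda t}\,W_p(\mu,\nu)\qquad\text{for all }\mu,\nu\text{ and }t\ge0.
\end{equation}
When $F=-\nabla U$ with $U$ strongly convex and smooth, and the friction $\gamma$ is large, synchronous coupling gives \eqref{eq:contr} for all $p$, see \cite{Mas} and the references there. Without convexity the main tool has been coupling by reflection. It gives \eqref{eq:contr} with $p=1$ for elliptic diffusions \cite{Eb}, and suitable variants apply to \eqref{eq:kin} \cite{EGZ,Sch}. However, reflection sends two nearby points $x,y$ a unit distance apart with probability of order $|x-y|$. For $p>1$ it therefore produces bounds of order $|x-y|^{1/p}$ \cite{LW}, and for $p=\infty$ it produces none. Monmarch\'e proved \eqref{eq:contr} for finite $p$ and elliptic diffusions at high temperature \cite{Mhigh}. In \cite{M26} he gave a Feynman--Kac criterion that also covers some degenerate diffusions, and left open the case of arbitrary temperature. Lu \cite{Lu} has recently settled this question, for all $p\le\infty$, for the overdamped equation $\De X_t=-\nabla U(X_t)\De t+\sqrt2\,\De B_t$. To our knowledge it has remained open for the kinetic equation. Our results are the following.
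\begin{itemize}
\item Theorems \ref{thm:local} and \ref{thm:global} give exponential contraction in $W_\infty$ for hypoelliptic chains. The first is locally uniform and assumes only confinement. The second is global and dimension-free, and its hypothesis is necessary (Corollary \ref{cor:equiv}).
\item Theorem \ref{thm:kin} answers the question for \eqref{eq:kin}. In contrast with the overdamped case, convexity at infinity does not by itself imply \eqref{eq:contr}. There is a sharp threshold for the friction, which depends neither on $p$ nor on the temperature.
\end{itemize}
A closer comparison with earlier work follows the statements.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\mu f=\int f\,\De\mu$. For $1\le p\le\infty$, $W_p(\mu,\nu)\in[0,\infty]$ is the infimum of the $L^p$ norm of $|X-Y|$ over all couplings $(X,Y)$ of the probability measures $\mu,\nu$. For a closed set $E$ we put $E^r=\{x:\mathrm{dist}(x,E)\le r\}$. The standard normal density and distribution function are $\phi$ and $\Phi$. For $a\in[0,1]$ and $\delta\ge0$ we set
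\[
I(a)=\phi(\Phi^{-1}(a)),\qquad \Theta_\delta(a)=\Phi(\Phi^{-1}(a)+\delta).
\]
A probability measure $\mu$ satisfies the \emph{Gaussian isoperimetric inequality} $\Iso(S)$ if
\[
\mu(E^r)\ge\Theta_{r/S}(\mu(E))\qquad\text{for all closed }E\text{ and all }r\ge0.
\]
The \emph{Gaussian distance} $\DG(\mu,\nu)\in[0,\infty]$ is the least $\delta$ such that $\nu f\le\Theta_\delta(\mu f)$ for every measurable $f$ with values in $[0,1]$. It is the parameter of Gaussian differential privacy \cite{DRS}.

\subsection{A class of degenerate diffusions}

The state space is $(\R^d)^n$, with points $x=(x_1,\dots,x_n)$. We consider
\begin{equation}\label{eq:sde}
\De X^x_t=b(X^x_t)\,\De t+\sigma\Sigma\,\De B_t,\qquad X^x_0=x,
\end{equation}
where $\sigma>0$, $B$ is a standard Brownian motion in $\R^d\times\R^{d'}$ with $d'\ge0$, and $\Sigma$ is a constant matrix. We write $P_t$ for the semigroup and $\psi_t$ for the flow of the noiseless equation $\dot x=b(x)$.

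\begin{assumption}\label{ass}
There are constants $0<\kappa\le1\le L$ with the following properties.
\begin{enumerate}[(i)]
\item The drift $b=(b_1,\dots,b_n)$ is $L$-Lipschitz and $\|\Sigma\|\le L$.
\item The noise acts on the first block: $\Sigma(u,0)=(u,0,\dots,0)$ for all $u\in\R^d$.
\item For $2\le i\le n$, the function $b_i$ depends only on $(x_{i-1},\dots,x_n)$. If $x$ and $y$ differ only in block $i-1$, then
\[
\ip{b_i(x)-b_i(y)}{x_{i-1}-y_{i-1}}\ge\kappa|x_{i-1}-y_{i-1}|^2 .
\]
\end{enumerate}
\end{assumption}

This is a monotone version of the chain structure studied in \cite{DM}. Equation \eqref{eq:kin} corresponds to $n=2$ and $x=(v,q)$. No gradient structure is assumed, and the invariant measure need not be explicit.

\subsection{Contraction of every order}

The first result requires only that the noiseless flow brings distant points back.

\begin{theorem}\label{thm:local}
Let Assumption \ref{ass} hold. Suppose that for some $\tau>0$ and $R\ge0$,
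\begin{equation}\label{eq:confine}
|\psi_\tau(x)|\le\tfrac12|x|+R\qquad\text{for all }x.
\end{equation}
Then for every $\sigma>0$ there are constants $C,N,\lambda,S\in(0,\infty)$ such that the following hold.
\begin{enumerate}[(i)]
\item For all $x,y$ and $t\ge0$,
\[
W_\infty(\delta_xP_t,\delta_yP_t)\le C(1+|x|+|y|)^N e^{-\lambda t}\,|x-y| .
\]
\item There is a unique invariant probability measure, and it satisfies $\Iso(S)$.
\end{enumerate}
\end{theorem}

If large distances are contracted on average, the weight disappears and the constants do not depend on the dimension.

\begin{theorem}\label{thm:global}
Let Assumption \ref{ass} hold. Suppose that for some $\tau>0$ and $R\ge0$,
\begin{equation}\label{eq:coarse}
W_1(\delta_xP_\tau,\delta_yP_\tau)\le\tfrac12|x-y|+R\qquad\text{for all }x,y.
\end{equation}
There is a constant $c$, depending only on $n,\kappa,L,\tau$, such that the following hold with
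\[
A=\exp\big(c(1+R^2/\sigma^2)\big).
\]
\begin{enumerate}[(i)]
\item For all $1\le p\le\infty$, all $t\ge0$ and all probability measures $\mu,\nu$,
\[
W_p(\mu P_t,\nu P_t)\le Ae^{-t/A}\,W_p(\mu,\nu).
\]
\item For all $x,y$ and $t\ge1$, we have $\DG(\delta_xP_t,\delta_yP_t)\le c\,\sigma^{-1}e^{-t/A}|x-y|$.
\item There is a unique invariant probability measure. This measure and all the laws $\delta_xP_t$ satisfy $\Iso(\sigma A)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:equiv}
Under Assumption \ref{ass} the following are equivalent.
\begin{enumerate}[(a)]
\item There are $\tau>0$ and $R\ge0$ such that $|\psi_\tau(x)-\psi_\tau(y)|\le\frac12|x-y|+R$ for all $x,y$.
\item For some $\sigma>0$ and some $p\in[1,\infty]$, \eqref{eq:contr} holds with some $C,\lambda>0$.
\item For every $\sigma>0$ there are $C,\lambda>0$ such that \eqref{eq:contr} holds for all $p\in[1,\infty]$.
\item For some $\sigma>0$ there is $S<\infty$ such that all the laws $\delta_xP_t$ satisfy $\Iso(S)$.
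\end{enumerate}
\end{cor}

\begin{remark}
These conclusions contain the usual functional inequalities.
\begin{itemize}
\item $\Iso(S)$ implies the logarithmic Sobolev inequality $\mathrm{Ent}_\mu(f^2)\le2S^2\mu|\nabla f|^2$, see \cite{BL,BM}.
\item Letting $y\to x$ in Theorem \ref{thm:global}(i) with $p=\infty$ gives $|\nabla P_tf|\le Ae^{-t/A}P_t|\nabla f|$ for $f\in C^1_b$. Here the left side is the local Lipschitz constant.
\item If $\DG(\mu,\nu)\le\delta$, the R\'enyi divergence of order $\alpha\ge1$ between $\mu$ and $\nu$ is at most $\alpha\delta^2/2$ \cite{DRS}. So Theorem \ref{thm:global}(ii) gives exponential decay of the relative entropy and of all R\'enyi divergences, quadratically in $|x-y|$.
\end{itemize}
\end{remark}

\subsection{The kinetic Langevin equation}

\begin{theorem}\label{thm:kin}
Consider \eqref{eq:kin} with $\gamma,\sigma>0$ and a Lipschitz force $F:\R^d\to\R^d$. Let $0<m\le M$.
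\begin{enumerate}[(i)]
\item Suppose that $F+\nabla U$ is bounded, where $\nabla U$ is Lipschitz and $\ip{\nabla U(q)}{q}-m|q|^2$ is bounded below. Then the conclusions of Theorem \ref{thm:local} hold, for every $\gamma$ and $\sigma$.
\item Suppose that for all $q,q'$ there is a symmetric matrix $H$ such that
\begin{equation}\label{eq:force}
m\,\mathrm{Id}\preceq H\preceq M\,\mathrm{Id},\qquad |F(q)-F(q')+H(q-q')|\le R .
\end{equation}
If $\gamma>\sqrt M-\sqrt m$, then the conclusions of Theorem \ref{thm:global} hold, with $c$ depending only on $m,M,\gamma$ and the Lipschitz constant of $F$.
\item If $\gamma\le\sqrt M-\sqrt m$, there is $U\in C^\infty(\R^4)$ with $m\,\mathrm{Id}\preceq\nabla^2U\preceq M\,\mathrm{Id}$ such that, for $F=-\nabla U$, the estimate \eqref{eq:contr} fails for every $p\in[1,\infty]$ and all $\sigma,C,\lambda>0$.
\end{enumerate}
\end{theorem}

By item (iii), the weight in Theorem \ref{thm:local} cannot be removed in general.

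\begin{example}
Let $\|\nabla^2U\|\le L$ everywhere, and let $m\,\mathrm{Id}\preceq\nabla^2U\preceq M\,\mathrm{Id}$ outside a ball of radius $r$. Inside the ball $U$ may have any number of wells. Let $F=-\nabla U+G$, where $G$ is bounded and Lipschitz. Integrating $\nabla^2U$ along the segment from $q'$ to $q$ gives \eqref{eq:force} with $R=2r(L+m)+2\sup|G|$.
\end{example}

\begin{example}\label{ex:chain}
Let Assumption \ref{ass} hold, and suppose that $b(x)-Jx$ is bounded for a matrix $J$ whose eigenvalues have negative real part. Duhamel's formula, applied to two solutions driven by the same noise, gives \eqref{eq:coarse}.

This covers the chain of oscillators with energy
\[
\sum_{i=1}^k\big(\tfrac12v_i^2+U(q_i)\big)+\sum_{i=1}^{k-1}W(q_{i+1}-q_i),
\]
with Langevin baths at any two positive temperatures attached to its ends. We assume that $U''$ and $W''$ are bounded, that $W''\ge\kappa$, and that $U'(q)-\alpha q$ and $W'(q)-\beta q$ are bounded for some $\alpha,\beta>0$. Assumption \ref{ass} holds for the ordering $x=(v_1,q_1,\dots,v_k,q_k)$, and the harmonic part is stable by LaSalle's principle. The anharmonic part need not be small.
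\end{example}

\paragraph{Comparison with the overdamped case.}
The closest work is \cite{Lu}. There, time-uniform logarithmic Sobolev inequalities for the transition laws are obtained by comparison with a strongly convex potential. Hypercontractivity then gives R\'enyi estimates and Gaussian isoperimetry, and these two are combined into an $L^1$ gradient bound. It is also shown there that uniform logarithmic Sobolev inequalities are equivalent to $W_\infty$ contraction. The principle that isoperimetry and a Gaussian comparison of transition laws together control $W_\infty$ is thus already in \cite{Lu}. That paper treats elliptic gradient diffusions, and needs only a lower bound on the Hessian. The generator of \eqref{eq:kin} has no lower curvature bound, and at low friction even a strongly convex potential need not give a contracting dynamics. We derive isoperimetry directly from concentration, and obtain the decay from an inequality of Stam type for $\DG$.

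\paragraph{More on degenerate diffusions.}
For \eqref{eq:kin} with non-convex forces, \cite{EGZ} proves contraction at every friction for a transport cost that is concave in the distance and weighted by a Lyapunov function. The paper \cite{Sch} proves dimension-free $W_1$ contraction under a condition on the friction. Items (i) and (ii) of Theorem \ref{thm:kin} are the $W_\infty$ counterparts of these two results. The condition $\gamma>\sqrt M-\sqrt m$ appears in \cite{Mas}, for synchronous coupling in a convex potential. Item (iii) shows that no other coupling can improve on it. The need for functional inequalities for the steady state of an oscillator chain was pointed out in \cite{Vi}, and weakly anharmonic chains are treated in \cite{Me}. Logarithmic Sobolev inequalities for other non-equilibrium steady states, including kinetic ones, are proved in \cite{MW,HKMR}. We do not treat superlinear forces or multiplicative noise, and we have not optimized the constant $c$.

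\paragraph{Organization of the article.}
Section \ref{sec:prelim} recalls what we need on $\Iso(S)$ and $\DG$. The main results are proved in Section \ref{sec:proofs}. Two deterministic constructions are left to the Appendix.

\section{Preliminaries on Gaussian isoperimetry and the Gaussian distance}\label{sec:prelim}

The process $X/\sigma$ solves \eqref{eq:sde} with $\sigma=1$ and drift $b(\sigma\,\cdot)/\sigma$. This change preserves $\kappa$ and $L$, and replaces $R$ by $R/\sigma$. \emph{We therefore take $\sigma=1$ until the proof of Theorem \ref{thm:local} is complete.}

\subsection{Gaussian isoperimetry}

The function $I$ is concave and symmetric about $1/2$. There is a universal $c_0>0$ such that
\begin{equation}\label{eq:I}
I(a)\le a\sqrt{2\log(1/a)}\quad(0<a\le1),\qquad I(a)\ge c_0\,a\sqrt{\log(1/a)}\quad(0<a\le\tfrac12).
\end{equation}

\begin{prop}\label{prop:iso}
Put $s_t=L(1+t)e^{Lt}$.
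\begin{enumerate}[(i)]
\item The law $\delta_xP_t$ satisfies $\Iso(s_t)$. For every $1$-Lipschitz $g$ and $\lambda\in\R$,
\begin{equation}\label{eq:laplace}
P_te^{\lambda g}\le\exp\big(\lambda P_tg+\lambda^2s_t^2/2\big).
\end{equation}
\item If $\liminf_{r\downarrow0}r^{-1}(\mu(E^r)-\mu(E))\ge I(\mu(E))/S$ for every closed $E$, then $\mu$ satisfies $\Iso(S)$.
\item $\Iso(S)$ is preserved under weak limits.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Gronwall's lemma, shifting the Brownian path by $\int_0^\cdot h_s\,\De s$ moves $X^x_t$ by at most $s_t\|h\|_{L^2}$. The two claims are then Borell's isoperimetric inequality for the Wiener measure \cite{Bor} and the Gaussian concentration inequality, see \cite{Led}.

(ii) We may assume $\mu(E)>0$. The function $r\mapsto\Phi^{-1}(\mu(E^r))$ is nondecreasing. Applying the hypothesis to $E^r$ shows that its lower right derivative is at least $1/S$ wherever the function is finite. The increments of a nondecreasing function dominate the integral of its derivative, and the claim follows.

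(iii) Let $\mu_j\to\mu$ and $0<r'<r$. The set $E^{r-r'}$ contains an open neighbourhood of $E$, so
\[
\mu(E^r)\ge\limsup_j\mu_j(E^r)\ge\Theta_{r'/S}\big(\liminf_j\mu_j(E^{r-r'})\big)\ge\Theta_{r'/S}(\mu(E)).
\]
Now let $r'\uparrow r$.
\end{proof}

\subsection{The Gaussian distance}

Replacing $f$ by $1-f$ shows that $\DG$ is symmetric. By definition, it does not increase when a Markov kernel is applied to both arguments. Item (i) below is the Neyman--Pearson lemma, and item (ii) is the composition rule of \cite{DRS}.

\begin{lemma}\label{lem:D}
\begin{enumerate}[(i)]
\item If $G$ has law $\mathcal N(0,\delta^2)$ and $Y$ is a random variable with values in $[0,1]$, then $\E[e^{G-\delta^2/2}Y]\le\Theta_\delta(\E Y)$.
\item If $\DG(\mu,\nu)\le\alpha$, $\beta\ge0$ and $0\le f\le1$, then $\nu(\Theta_\beta\circ f)\le\Theta_{\sqrt{\alpha^2+\beta^2}}(\mu f)$.
\item If $\nu$ satisfies $\Iso(S)$, then $W_\infty(\mu,\nu)\le S\,\DG(\mu,\nu)$.
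\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\delta>0$ and $0<\E Y<1$. Let $r=-\delta\Phi^{-1}(\E Y)$ and $Y^*=\mathbf 1_{\{G\ge r\}}$. Then $\E Y^*=\E Y$ and $(Y^*-Y)(e^G-e^r)\ge0$. Hence
\[
\E[e^{G-\delta^2/2}Y]\le\E[e^{G-\delta^2/2}Y^*]=\Theta_\delta(\E Y).
\]

(ii) Let $E_r=\{f\ge\Phi(r)\}$ and $\Omega=\{(s,r)\in\R^2:\Phi(s)\le\mu(E_r)\}$. Fubini's theorem gives $\mu f=\int_\Omega\phi(s)\phi(r)\,\De s\,\De r$, and
\[
\nu(\Theta_\beta\circ f)=\int\nu(E_r)\phi(r+\beta)\,\De r\le\int\Theta_\alpha(\mu(E_r))\phi(r+\beta)\,\De r=\int_\Omega\phi(s+\alpha)\phi(r+\beta)\,\De s\,\De r .
\]
Apply (i) on the standard Gaussian plane, with $G=-\alpha s-\beta r$ and $Y=\mathbf 1_\Omega$.

(iii) Let $\delta=\DG(\mu,\nu)<\infty$. For every closed $E$ we have $\mu(E)\le\Theta_\delta(\nu(E))\le\nu(E^{S\delta})$. By Strassen's theorem \cite{Str}, this is equivalent to the existence of a coupling with $|X-Y|\le S\delta$ almost surely.
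\end{proof}

\section{Proofs}\label{sec:proofs}

Assumption \ref{ass} is in force throughout. We first bound $\DG$ at time one. We then combine this bound with concentration to get isoperimetry uniformly in time. Finally we show that the two properties force exponential decay.

\subsection{A controlled coupling}

We drive two copies of \eqref{eq:sde} by the same noise, and steer the second onto the first through the first block. This is a coupling by change of measure, as used in \cite{GW} for linear links. We need a bound on the control that holds for every realization of the noise. It is provided by the next lemma, proved in the Appendix.

\begin{lemma}\label{lem:feedback}
There are $K=K(n,\kappa,L)\ge1$ and linear maps $\Gamma_t:(\R^d)^n\to\R^d$, continuous in $t\in[0,1)$, with the following property. For every continuous path $(X_t)_{t\le1}$, each solution of
\begin{equation}\label{eq:Z}
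\dot Z_t=b(X_t+Z_t)-b(X_t)+(\Gamma_tZ_t,0,\dots,0),\qquad0\le t<1,
\end{equation}
satisfies $|\Gamma_tZ_t|\le K|Z_0|$ for all $t<1$, and $Z_t\to0$ as $t\uparrow1$.
\end{lemma}

\begin{prop}\label{prop:smooth}
For all $x,y$ and $t\ge1$ we have $\DG(\delta_xP_t,\delta_yP_t)\le K|x-y|$.
\end{prop}

\begin{proof}
It suffices to treat $t=1$. Let $Z$ solve \eqref{eq:Z} with $X=X^x$ and $Z_0=y-x$. Put $u_t=(\Gamma_tZ_t,0)\in\R^d\times\R^{d'}$ and $\delta=K|x-y|$. The process $u$ is adapted and bounded by $\delta$. The process $Y=X+Z$ solves \eqref{eq:sde} from $y$, with $B$ replaced by $B+\int_0^\cdot u_s\,\De s$, and $Y_1=X_1$.

Let $G_0=-\int_0^1\ip{u_s}{\De B_s}$ and $\eta=\int_0^1|u_s|^2\De s\le\delta^2$. Take an independent standard normal variable $\xi$ and set $G=G_0+\sqrt{\delta^2-\eta}\,\xi$. For all real $\lambda$,
\[
\E e^{\lambda G-\lambda^2\delta^2/2}=\E e^{\lambda G_0-\lambda^2\eta/2}=1,
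\]
so $G$ has law $\mathcal N(0,\delta^2)$. For $0\le f\le1$, Girsanov's theorem and Lemma \ref{lem:D}(i) give
\[
P_1f(y)=\E\big[e^{G_0-\eta/2}f(Y_1)\big]=\E\big[e^{G-\delta^2/2}f(X_1)\big]\le\Theta_\delta(P_1f(x)).\qedhere
\]
\end{proof}

\subsection{Uniform isoperimetric estimate}

For a measure with curvature bounded below, strong enough concentration implies isoperimetry \cite{Mil}, and semigroup arguments in this spirit go back to \cite{BL}. In the next lemma, Proposition \ref{prop:smooth} takes the place of curvature.

\begin{lemma}\label{lem:key}
Let $\nu$ be a probability measure, and let $T\ge1$, $\ell\ge1$, $\rho\ge0$. Suppose that for every $K$-Lipschitz function $g$ there are $\theta\in\R$ and a measurable function $h\ge0$ such that, for all $w$ and all $r\ge0$,
\begin{equation}\label{eq:twotails}
\Pb\big(|g(X^w_{T-1})-\theta|>h(w)+r\big)\le2e^{-r^2/(4\ell^2)},\qquad \nu(h>\rho+r)\le2e^{-16r^2}.
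\end{equation}
Then $\nu P_T$ satisfies $\Iso\big(s_T\,e^{C(\rho+\ell)^2}\big)$, where $C$ is universal.
\end{lemma}

\begin{proof}
For $0\le f\le1$ put $\bar f=P_Tf$ and $a=\nu\bar f$. We shall prove that
\begin{equation}\label{eq:goal}
\int I(\bar f)\,\De\nu\ge e^{-C(\rho+\ell)^2}I(a).
\end{equation}
This is enough. Indeed, take $f=\mathbf 1_E$ with $E$ closed. By Proposition \ref{prop:iso}(i) and Fatou's lemma,
\[
\liminf_{r\downarrow0}\frac{\nu P_T(E^r)-\nu P_T(E)}r\ge\liminf_{r\downarrow0}\int\frac{\Theta_{r/s_T}(\bar f)-\bar f}{r}\,\De\nu\ge\frac1{s_T}\int I(\bar f)\,\De\nu ,
\]
and Proposition \ref{prop:iso}(ii) applies.

By Proposition \ref{prop:smooth}, either $P_1f$ is identically $0$ or identically $1$, or $g=\Phi^{-1}(P_1f)$ is finite and $K$-Lipschitz. In the first case \eqref{eq:goal} is trivial. In the second, take $\theta$ and $h$ as in \eqref{eq:twotails}, and note that
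\[
\bar f(w)=\E\,\Phi\big(g(X^w_{T-1})\big).
\]
Replacing $(f,g,\theta)$ by $(1-f,-g,-\theta)$ if necessary, we may assume $\theta\le0$.

Put $D=\rho+4\ell$. The set $\{h\le\rho+1\}$ has $\nu$-measure at least $3/4$. For $w$ in this set, \eqref{eq:twotails} with $r=3\ell$ shows that $|g(X^w_{T-1})-\theta|\le D$ with probability at least $3/4$. Therefore
\begin{equation}\label{eq:lower}
\bar f\ge\tfrac34\Phi(\theta-D)\quad\text{and}\quad1-\bar f\ge\tfrac34\Phi(-\theta-D)\qquad\text{on }\{h\le\rho+1\}.
\end{equation}

\emph{Case 1: $|\theta|\le20D$.} By \eqref{eq:lower} and \eqref{eq:I}, the left side of \eqref{eq:goal} is at least
\[
\tfrac34\,I\big(\tfrac34\Phi(-21D)\big)\ge e^{-CD^2}.
\]
Since $I(a)\le1$, this proves \eqref{eq:goal}.

\emph{Case 2: $|\theta|>20D$.} In particular $|\theta|>80\ell$. From \eqref{eq:lower} and the bound $\Phi(-r)\ge\phi(r+1)$ for $r\ge0$, we get
\[
a\ge\tfrac12\Phi(\theta-D)\ge\tfrac12\phi(1.07\,|\theta|)\ge e^{-\theta^2}.
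\]
Hence $I(a)\le\sqrt2\,a|\theta|$ by \eqref{eq:I}. Let $\Omega=\{h\le|\theta|/2\}$. Since $|\theta|/2-\rho\ge0.45\,|\theta|$,
\[
\nu(\Omega^c)\le2e^{-3\theta^2}\le a/2,\qquad\text{and so}\qquad\int_\Omega\bar f\,\De\nu\ge a/2 .
\]
For $w\in\Omega$, the event $\{g(X^w_{T-1})>\theta/4\}$ implies $|g(X^w_{T-1})-\theta|>h(w)+|\theta|/4$. Thus
\[
\bar f(w)\le\Phi(\theta/4)+2e^{-\theta^2/(64\ell^2)}\le3e^{-\theta^2/(64\ell^2)}\le e^{-\theta^2/(100\ell^2)}\le\tfrac12 .
\]
By \eqref{eq:I} we have $I(\bar f)\ge c_0\bar f\,|\theta|/(10\ell)$ on $\Omega$. It follows that
\[
\int I(\bar f)\,\De\nu\ge\frac{c_0\,a|\theta|}{20\,\ell}\ge\frac{c_0}{30\,\ell}\,I(a),
\]
which again implies \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:unif}
Let $\tau>0$ and $R\ge0$. There is $c_1=c_1(n,\kappa,L,\tau)$ such that the following hold with $S=\exp(c_1(1+R^2))$.
\begin{enumerate}[(i)]
\item Under \eqref{eq:coarse}, all the laws $\delta_xP_t$ satisfy $\Iso(S)$.
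\item Suppose that $\E|X^x_\tau|\le\frac12|x|+R$ for all $x$. Then there is $C_2<\infty$ such that $\delta_xP_t$ satisfies $\Iso(S)$ whenever $t\ge C_2\log(e+|x|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $s=s_\tau$, $\ell=Ks$, $k=\lceil\log_2(8\ell)\rceil$ and $T=1+k\tau$, so that $4^k/(4\ell^2)\ge16$. Times $t\le T$ are covered by Proposition \ref{prop:iso}(i). For $t>T$ write $t-T=t'+j\tau$, with $j$ an integer and $0\le t'<\tau$. We check \eqref{eq:twotails} for $\nu=\delta_xP_{t-T}$ by iterating \eqref{eq:laplace}, as is done in \cite{DGW} for exact contractions.

(i) Let $g_0$ be $\alpha$-Lipschitz, and define recursively
\[
g_{i+1}(w)=\inf_y\big\{P_\tau g_i(y)+2^{-i-1}\alpha|w-y|\big\}.
\]
By induction and \eqref{eq:coarse}, the function $g_i$ is $2^{-i}\alpha$-Lipschitz and $|g_{i+1}-P_\tau g_i|\le2^{-i}\alpha R$. So \eqref{eq:laplace} gives
\begin{equation}\label{eq:step}
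P_\tau e^{\lambda g_i}\le\exp\big(\lambda g_{i+1}+2^{-i}\alpha R|\lambda|+4^{-i}\lambda^2\alpha^2s^2/2\big).
\end{equation}
We iterate this bound, and for $\nu$ we apply \eqref{eq:laplace} once more at time $t'$. With $\theta_0=P_{t'}g_j(x)$, both $\E e^{\lambda(g_0(X^w_{k\tau})-g_k(w))}$ and $\nu e^{\lambda(g_0-\theta_0)}$ are at most $\exp(2\alpha R|\lambda|+\lambda^2\alpha^2s^2)$. Chernoff's bound yields
\begin{align}
\Pb\big(|g_0(X^w_{k\tau})-g_k(w)|>2\alpha R+r\big)&\le2e^{-r^2/(4\alpha^2s^2)},\label{eq:c1}\\
\nu\big(|g_0-\theta_0|>2\alpha R+r\big)&\le2e^{-r^2/(4\alpha^2s^2)}.\label{eq:c2}
\end{align}
Given a $K$-Lipschitz function $g$, use \eqref{eq:c1} with $g_0=g$ and $\alpha=K$. Then use \eqref{eq:c2} for the resulting function $g_k$, with $\alpha=2^{-k}K$, and call $\theta$ the centre so obtained. This gives \eqref{eq:twotails} with $h=2KR+|g_k-\theta|$ and $\rho=4KR$. Lemma \ref{lem:key} concludes.

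(ii) Now \eqref{eq:step} holds for $\lambda\ge0$, with $\alpha=1$ and $g_i(w)=2^{-i}|w|$. Choose $C_1\ge1$ such that $\E|X^x_{t'}|\le C_1(1+|x|)$ for all $x$ and $t'\le\tau$. If $2^j\ge C_1(1+|x|)$, the same iteration gives
\[
\Pb\big(|X^w_{k\tau}|>2^{-k}|w|+2R+r\big)\le e^{-r^2/(4s^2)},\qquad\nu\big(|w|>1+2R+r\big)\le e^{-r^2/(4s^2)}.
\]
A $K$-Lipschitz function satisfies $|g(w)-g(0)|\le K|w|$. So \eqref{eq:twotails} holds with
\[
\theta=g(0),\qquad h(w)=K(2^{-k}|w|+2R),\qquad\rho=K(1+4R).
\]
The condition on $j$ is met when $t\ge C_2\log(e+|x|)$ and $C_2$ is large. Lemma \ref{lem:key} again concludes.
\end{proof}

\subsection{From isoperimetry to exponential contraction}

Under $\Iso(S)$, a small value of $\DG$ at time $t$ can be carried to time $t+1$ in two ways. One can keep it as it is. One can also convert it into a small displacement, which the fresh noise then hides. The two costs add in quadrature, so a mixture of the two is strictly better than the first alone. This kind of splitting underlies shifted composition \cite{AC} and shifted interpolation \cite{BSA}. Here the displacement is supplied by isoperimetry.

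\begin{prop}\label{prop:stam}
Let $\mathcal C$ be a convex set and let $S,t_0\ge1$. Suppose that $\delta_xP_t$ satisfies $\Iso(S)$ for all $x\in\mathcal C$ and $t\ge t_0$. Put $\lambda=(2KS)^{-2}$. Then, for $x,y\in\mathcal C$ and $t\ge t_0$,
\[
S^{-1}W_\infty(\delta_xP_t,\delta_yP_t)\le\DG(\delta_xP_t,\delta_yP_t)\le2Ke^{-\lambda(t-t_0)}|x-y| .
\]
\end{prop}

\begin{proof}
The first inequality is Lemma \ref{lem:D}(iii). Let $\varepsilon_t$ be the supremum of $\DG(\delta_xP_t,\delta_yP_t)/|x-y|$ over distinct $x,y\in\mathcal C$. It is nonincreasing in $t$, and $\varepsilon_{t_0}\le K$ by Proposition \ref{prop:smooth}.

Fix $t\ge t_0$, $x,y\in\mathcal C$ and $\eta\in[0,1]$. Set $z=x+\eta(y-x)$ and
\[
\alpha=\eta\,\varepsilon_t|x-y|,\qquad\beta=(1-\eta)KS\,\varepsilon_t|x-y| .
\]
Then $\DG(\delta_xP_t,\delta_zP_t)\le\alpha$. By the first inequality, there is a coupling $(Z,Y)$ of $\delta_zP_t$ and $\delta_yP_t$ with $K|Z-Y|\le\beta$ almost surely. For $0\le f\le1$, Proposition \ref{prop:smooth} and then Lemma \ref{lem:D}(ii) give
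\[
P_{t+1}f(y)=\E\,P_1f(Y)\le\E\,\Theta_\beta\big(P_1f(Z)\big)\le\Theta_{\sqrt{\alpha^2+\beta^2}}\big(P_{t+1}f(x)\big).
\]
Hence $\varepsilon_{t+1}^2\le(\eta^2+(1-\eta)^2K^2S^2)\,\varepsilon_t^2$. The choice $\eta=K^2S^2/(1+K^2S^2)$ yields
\[
\varepsilon_{t+1}\le\big(1+(KS)^{-2}\big)^{-1/2}\varepsilon_t\le e^{-\lambda}\varepsilon_t .
\]
It follows that $\varepsilon_t\le Ke^{-\lambda\lfloor t-t_0\rfloor}\le2Ke^{-\lambda(t-t_0)}$.
\end{proof}

\subsection{Proof of the main results}

We use two consequences of Gronwall's lemma:
\begin{equation}\label{eq:gron}
|X^x_t-X^y_t|\le e^{Lt}|x-y|,\qquad\sup_x\E|X^x_t-\psi_t(x)|\le\sigma Le^{Lt}\,\E\sup_{s\le t}|B_s|<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Proposition \ref{prop:unif}(i) gives the isoperimetric inequality for the transition laws. Apply Proposition \ref{prop:stam} on the whole space with $t_0=1$, and use \eqref{eq:gron} for $t\le1$. For a suitable $c$ this gives (ii), together with
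\[
W_\infty(\delta_xP_t,\delta_yP_t)\le Ae^{-t/A}|x-y|\qquad\text{for all }t\ge0.
\]
The couplings realizing this bound form a nonempty compact set, with closed graph in $(x,y)$. One of them can therefore be selected measurably. Integrating it against any coupling of $\mu$ and $\nu$ proves (i).

By (i) with $p=1$ and Banach's fixed point theorem, there is an invariant measure $\mu_\infty$, and $\delta_xP_t\to\mu_\infty$ weakly for every $x$. Hence $\mu_\infty$ is the only invariant probability measure. Proposition \ref{prop:iso}(iii) completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:confine} and \eqref{eq:gron}, the hypothesis of Proposition \ref{prop:unif}(ii) holds with a larger $R$. We may assume $C_2\ge1$. Apply Proposition \ref{prop:stam} to the segment $\mathcal C=[x,y]$, with $t_0=C_2\log(e+|x|+|y|)$, and use \eqref{eq:gron} for $t\le t_0$. We obtain
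\[
W_\infty(\delta_xP_t,\delta_yP_t)\le2KS\,e^{(L+\lambda)t_0}e^{-\lambda t}|x-y|\qquad\text{for all }t\ge0.
\]
Neither $S$ nor $\lambda$ depends on $x,y$, so this is (i).

The semigroup is Feller and $\sup_t\E|X^0_t|<\infty$, so an invariant probability measure $\mu_\infty$ exists. For bounded Lipschitz $f$, item (i) and dominated convergence give
\[
P_tf(x)-\mu_\infty f=\int\big(P_tf(x)-P_tf(y)\big)\,\mu_\infty(\De y)\longrightarrow0 .
\]
Thus $\mu_\infty$ is unique, and it satisfies $\Iso(S)$ by Proposition \ref{prop:iso}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
By \eqref{eq:gron}, for fixed $\sigma$ and $\tau$ the quantities $W_1(\delta_xP_\tau,\delta_yP_\tau)$ and $|\psi_\tau(x)-\psi_\tau(y)|$ differ by a bounded amount. So (a) implies \eqref{eq:coarse} for every $\sigma$, and Theorem \ref{thm:global} gives (c) and (d). Clearly (c) implies (b). Proposition \ref{prop:stam} shows that (d) implies (b), as in the proof of Theorem \ref{thm:global}. Finally, (b) and $W_1\le W_p$ give \eqref{eq:coarse} with $R=0$ for large $\tau$, and hence (a).
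\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kin}]
Assumption \ref{ass} holds with $n=2$, $x=(v,q)$, $\kappa=1$ and $L=1+\gamma+\mathrm{Lip}(F)$.

(i) The function $U$ increases along rays outside a ball, so it is bounded below. Integrating along a ray gives $U(q)-U(q/2)\ge\frac38m|q|^2-C$. Also $U(q)\le C(1+|q|^2)$. For small $\varepsilon>0$ and large $C'$, the function
\[
\mathcal V=C'+U(q)+\tfrac12|v|^2+\varepsilon\ip qv
\]
is therefore comparable to $1+|q|^2+|v|^2$. Put $G=F+\nabla U$. Along the noiseless flow, after decreasing $\varepsilon$,
\[
\dot{\mathcal V}=-(\gamma-\varepsilon)|v|^2-\varepsilon\ip q{\nabla U}-\varepsilon\gamma\ip qv+\ip{v+\varepsilon q}{G}\le-\frac\gamma2|v|^2-\frac{\varepsilon m}2|q|^2+C .
\]
Gronwall's lemma gives \eqref{eq:confine} for large $\tau$, and Theorem \ref{thm:local} applies.

(ii) Choose $\beta>0$ with $\sqrt M-\gamma<\beta<\sqrt m$, and put $k=\beta+\gamma/2$. Then
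\[
k^2+\gamma^2/4-\gamma k=\beta^2<m,\qquad k^2+\gamma^2/4+\gamma k=(\beta+\gamma)^2>M .
\]
So there is $\eta=\eta(m,M,\gamma)>0$ such that $\|(k^2+\gamma^2/4)\mathrm{Id}-H\|\le(\gamma-2\eta)k$ for all $H$ as in \eqref{eq:force}.

Let $z$ be the difference of the positions of two solutions driven by the same noise, and let $w=\dot z+\gamma z/2$. At each time there are such a matrix $H$ and a vector $r$ with $|r|\le R$ for which
\[
\dot z=-\tfrac\gamma2z+w,\qquad\dot w=-\tfrac\gamma2w+\tfrac{\gamma^2}4z-Hz+r .
\]
The function $\mathcal Q=|w|^2+k^2|z|^2$ therefore satisfies
\[
\dot{\mathcal Q}=-\gamma\mathcal Q+2\ip w{(k^2+\gamma^2/4)z-Hz}+2\ip wr\le-2\eta\mathcal Q+2R\sqrt{\mathcal Q}.
\]
Hence $\sqrt{\mathcal Q_t}\le e^{-\eta t}\sqrt{\mathcal Q_0}+R/\eta$. The norm $\sqrt{\mathcal Q}$ is equivalent to $|(\dot z,z)|$, with constants depending only on $k$ and $\gamma$. Thus \eqref{eq:coarse} holds with $CR$ in place of $R$, where $C$ and $\tau$ depend only on $m,M,\gamma$. Theorem \ref{thm:global} applies.

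(iii) In Section \ref{sec:counter} we construct a potential $U$ with the required bounds whose flow violates condition (a) of Corollary \ref{cor:equiv}. Condition (b) then fails as well.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:feedback}}

We use backstepping together with a gain that blows up at the final time, a device from prescribed-time stabilization \cite{SWHK}. All constants depend only on $n,\kappa,L$. Let $\mathcal J$ be the set of $d\times d$ matrices $J$ such that $\|J\|\le L$ and $\ip{Jz}z\ge\kappa|z|^2$ for all $z$. Note that $\mathrm{Id}\in\mathcal J$.

\emph{Step 1: a common Lyapunov function.} We claim that for each $1\le i\le n$ there are
\[
\alpha_i(z)=\sum_{j\ge i}a_jz_j,\qquad\mathcal Q_i(z)=\sum_{j,l\ge i}a_{jl}\ip{z_j}{z_l},
\]
with scalar coefficients and with $(a_{jl})$ positive definite, that have the following property. For all $J_i,\dots,J_n\in\mathcal J$, the derivative of $\mathcal Q_i$ along the vector field
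\begin{equation}\label{eq:model}
\dot z_i=J_i\alpha_i(z),\qquad\dot z_j=J_jz_{j-1}\quad(i<j\le n)
\end{equation}
is at most $-\sum_{j\ge i}|z_j|^2$.

For $i=n$ take $\alpha_n=-z_n$ and $\mathcal Q_n=|z_n|^2/(2\kappa)$. Suppose that the claim holds for $i+1$. Put $z'=(z_{i+1},\dots,z_n)$, $e=z_i-\alpha_{i+1}(z)$ and $\alpha_i=-ke$, with $k>0$ to be chosen. Along \eqref{eq:model} we have $\dot z_{i+1}=J_{i+1}\alpha_{i+1}(z)+J_{i+1}e$ and $|\dot z'|\le C(|e|+|z'|)$. Therefore
\[
\frac{\De}{\De t}\big(\mathcal Q_{i+1}+|e|^2\big)\le-|z'|^2+C|e|\,|z'|+C|e|^2-2k\kappa|e|^2,
\]
with $C$ independent of $k$. For large $k$ the right side is at most $-\frac12|z'|^2-|e|^2$. A large multiple of $\mathcal Q_{i+1}+|e|^2$ then serves as $\mathcal Q_i$.

\emph{Step 2: the equation for the difference.} Suppose that $z\ne0$, $\ip gz\ge\kappa|z|^2$ and $|g|\le L|z|$. The matrix
\[
J=|z|^{-2}\big(\ip gz\,\mathrm{Id}+gz^\top-zg^\top\big)
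\]
maps $z$ to $g$, has norm $|g|/|z|$, and belongs to $\mathcal J$. In the difference $b_i(X_t+Z_t)-b_i(X_t)$, change block $i-1$ first and the later blocks afterwards. By Assumption \ref{ass}, at each time \eqref{eq:Z} takes the form
\[
\dot Z_1=\Gamma_tZ+r_1,\qquad\dot Z_i=J_iZ_{i-1}+r_i\quad(2\le i\le n),
\]
with $J_i\in\mathcal J$ and $|r_i|\le L|(Z_i,\dots,Z_n)|$. Here the subscripts of $Z$ denote blocks.

\emph{Step 3: the gain.} Let $\Lambda\ge1$ and $\varrho=\Lambda/(1-t)$. Set $\zeta_i=\varrho^{\,i-1}Z_i$ and define $\Gamma_tZ=\varrho\,\alpha_1(\zeta)$. Since $\varrho\ge1$, we have $\varrho^{\,i-1}|r_i|\le L|\zeta|$. Moreover $\dot\varrho/\varrho=\varrho/\Lambda\ge1$. So $\dot\zeta$ equals $\varrho$ times the vector field \eqref{eq:model}, with $i=1$ and $J_1=\mathrm{Id}$, up to an error of norm at most $C(\varrho/\Lambda)|\zeta|$. By Step 1, for $\Lambda$ large enough,
\[
\frac{\De}{\De t}\mathcal Q_1(\zeta)\le-\varrho\Big(1-\frac C\Lambda\Big)|\zeta|^2\le-\frac2{1-t}\,\mathcal Q_1(\zeta).
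\]
Fix such a $\Lambda$. Then $|Z(t)|\le|\zeta(t)|\le C(1-t)|Z(0)|$, and $|\Gamma_tZ(t)|\le C\varrho\,|\zeta(t)|\le K|Z(0)|$. \qed

\subsection{A convex potential without contraction}\label{sec:counter}

Let $0<\gamma\le\sqrt M-\sqrt m$. In this subsection we write $q=(x,y)\in\R^2\times\R^2$. A large rotating motion of $x$ will excite $y$ by parametric resonance. Put
\[
\omega=(mM)^{1/4},\qquad k=\omega^2+\gamma^2/4 .
\]
Then $m<k\le\frac14(\sqrt M+\sqrt m)^2<M$. For a unit vector $e\in\R^2$ let
\[
H(e)=m\,ee^\top+M(\mathrm{Id}-ee^\top),
\]
and let $e_t=(\cos\omega t,\sin\omega t)$.

\emph{The resonance.} Consider the linear equation
\begin{equation}\label{eq:hill}
\ddot y+\gamma\dot y+H(e_t)y=0 .
\end{equation}
Let $O_t$ be the rotation of angle $\omega t$, and let $s\in\R$. Substitution shows that \eqref{eq:hill} has a nonzero solution of the form $y(t)=e^{st}O_t\xi$ exactly when
\[
(s^2+\gamma s-\omega^2+m)(s^2+\gamma s-\omega^2+M)+\omega^2(2s+\gamma)^2=0 .
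\]
At $s=0$ the left side equals $\omega^2\big(\gamma^2-(\sqrt M-\sqrt m)^2\big)\le0$, and it tends to $+\infty$ with $s$. So there is a root $s\ge0$. After normalization, we obtain a solution $y^*$ of \eqref{eq:hill} with $|(\dot y^*(t),y^*(t))|=e^{st}\ge1$ for all $t\ge0$.

\emph{The potential.} Fix smooth functions $\chi,\vartheta:\R\to[0,1]$. We require that $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$, and that $\vartheta=1$ on $[-1,1]$ and $\vartheta=0$ outside $[-2,2]$. For $j\ge2$ put $\varepsilon_j=\varepsilon/j$, where $\varepsilon\in(0,1)$ is small. Define
\[
\chi_j(x,y)=\Big(1-\frac1j\Big)\,\vartheta\Big(\varepsilon_j\log\frac{|x|}{r_j}\Big)\,\chi\Big(\varepsilon_j\log\frac{|y|}{\varepsilon_j|x|}\Big),
\]
extended by continuity to $x=0$ and to $y=0$. We choose the radii $r_j$ to grow so fast that the supports of the $\chi_j$ are disjoint and escape to infinity, and that $r_j\varepsilon_je^{-1/\varepsilon_j}\to\infty$. Set
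\[
U(x,y)=\frac k2\big(|x|^2+|y|^2\big)+\frac12\sum_{j\ge2}\chi_j(x,y)\,\big\langle y,\big(H(x/|x|)-k\,\mathrm{Id}\big)y\big\rangle .
\]
This function is smooth.

On the support of $\chi_j$ we have $|y|\le\varepsilon_j|x|$ and $|y|\,|\nabla_y\chi_j|+|y|^2\|\nabla^2_y\chi_j\|\le C\varepsilon_j$. Each derivative in $x$ of the $j$-th term of the sum costs a factor $C/|x|$. Hence, on this support,
\[
\nabla^2U=\begin{pmatrix}k\,\mathrm{Id}&0\\0&(1-\chi_j)k\,\mathrm{Id}+\chi_jH(x/|x|)\end{pmatrix}+O(\varepsilon/j).
\]
The eigenvalues of the displayed matrix lie in $[m+(k-m)/j,\;M-(M-k)/j]$. Away from the supports, $\nabla^2U=k\,\mathrm{Id}$. So $m\,\mathrm{Id}\preceq\nabla^2U\preceq M\,\mathrm{Id}$ everywhere, if $\varepsilon$ is small enough.

\emph{Failure of condition (a).} Fix $\tau>0$ and $a>0$. By the choice of $k$, the curve
\[
x(t)=r_je^{-\gamma t/2}e_t,\qquad y(t)=0
\]
solves $\ddot q+\gamma\dot q+\nabla U(q)=0$. Let $(\tilde x,\tilde y)$ be the solution with the same initial position and velocity in $x$, and with those of $ay^*$ in $y$. In phase space the two solutions start at distance $a$, and they stay within distance $ae^{L\tau}$ up to time $\tau$.

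As $j\to\infty$, it follows that $\tilde x/|\tilde x|\to e_t$ uniformly on $[0,\tau]$. It also follows that, for large $j$, we have $\chi_j=1-1/j$ in a neighbourhood of the trajectory $(\tilde x,\tilde y)$. Then
\[
\ddot{\tilde y}+\gamma\dot{\tilde y}+\Big(\frac kj\,\mathrm{Id}+\Big(1-\frac1j\Big)H(\tilde x/|\tilde x|)\Big)\tilde y=0\qquad\text{on }[0,\tau],
\]
and so $(\dot{\tilde y},\tilde y)(\tau)\to a\,(\dot y^*,y^*)(\tau)$. The distance between the two solutions at time $\tau$ therefore has lower limit at least $a$. Condition (a) of Corollary \ref{cor:equiv} would give $a\le a/2+R$ for every $a>0$, which is impossible. \qed

\begin{thebibliography}{99}
\bibitem{AC} J.~M. Altschuler and S. Chewi. Shifted composition I: Harnack and reverse transport inequalities. \emph{IEEE Trans. Inform. Theory} 71 (2025).
\bibitem{BL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).
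\bibitem{BM} F. Barthe and B. Maurey. Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).
\bibitem{BSA} J. Bok, W.~J. Su and J.~M. Altschuler. Shifted interpolation for differential privacy. \emph{Proc. ICML} (2024).
\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).
\bibitem{DM} F. Delarue and S. Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.} 259 (2010).
\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32 (2004).
\bibitem{DRS} J. Dong, A. Roth and W.~J. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. Ser. B} 84 (2022).
\bibitem{Eb} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166 (2016).
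\bibitem{EGZ} A. Eberle, A. Guillin and R. Zimmer. Couplings and quantitative contraction rates for Langevin dynamics. \emph{Ann. Probab.} 47 (2019).
\bibitem{GW} A. Guillin and F.-Y. Wang. Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality. \emph{J. Differential Equations} 253 (2012).
\bibitem{HKMR} X. Huang, E. Kopfer, P. Monmarch\'e and P. Ren. Log-Sobolev inequalities and exponential ergodicity for non-degenerate and degenerate McKean--Vlasov SDEs. Preprint (2025).
\bibitem{Led} M. Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lecture Notes in Math.} 1648, Springer (1996).
\bibitem{Lu} Y. Lu. Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity. arXiv:2612.47142.
\bibitem{LW} D. Luo and J. Wang. Exponential convergence in $L^p$-Wasserstein distance for diffusion processes without uniformly dissipative drift. \emph{Math. Nachr.} 289 (2016).
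\bibitem{Me} A. Menegaki. Quantitative rates of convergence to non-equilibrium steady state for a weakly anharmonic chain of oscillators. \emph{J. Stat. Phys.} 181 (2020).
\bibitem{Mil} E. Milman. Isoperimetric and concentration inequalities: equivalence under curvature lower bound. \emph{Duke Math. J.} 154 (2010).
\bibitem{Mas} P. Monmarch\'e. Almost sure contraction for diffusions on $\R^d$. Application to generalized Langevin diffusions. \emph{Stochastic Process. Appl.} 161 (2023).
\bibitem{Mhigh} P. Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity. \emph{Ann. H. Lebesgue} 6 (2023).
\bibitem{M26} P. Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.
\bibitem{MW} P. Monmarch\'e and S. Wang. Logarithmic Sobolev inequalities for non-equilibrium steady states. \emph{Potential Anal.} (2025).
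\bibitem{Sch} K. Schuh. Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024).
\bibitem{SWHK} Y. Song, Y. Wang, J. Holloway and M. Krsti\'c. Time-varying feedback for regulation of normal-form nonlinear systems in prescribed finite time. \emph{Automatica} 83 (2017).
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{Vi} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009).
\end{thebibliography}

\end{document}
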